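\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{observation}{Observation}

\newcommand{\qed}{\rule{0.5em}{1.5ex}}
\newenvironment{proof}{{\noindent \bf Proof.}}
                      {{\hfill~\qed} \vspace{1em}}

\newcommand{\level}{\mathord{\it level}}
\newcommand{\size}{\mathord{\it size}}
\newcommand{\num}{\mathord{\it num}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\title{Optimal Box-Sum Queries in Arrays\\ and Products of Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a $d$-dimensional array whose $n$ entries belong to a
commutative semigroup. A \emph{box-sum query} asks for the sum of the
entries in an axis-parallel box. If $m \geq 2n$ sums may be computed in
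advance, how many of them must a query add? For $d=1$, Yao proved in
1982 that the answer is $\Theta(\alpha(m,n))$, where $\alpha$ is the
inverse Ackermann function. For $d \geq 2$, the best upper bound we know
of is $O(\alpha(m,n)^d)$, due to Chazelle and Rosenberg in 1989.

We close this gap. For every constant $d$, we show that
(i) $d \, 2^d \, \alpha(m,n) + O(1)$ stored sums per query are enough,
and (ii) for arrays with equal sides, $d \, 2^d \, \alpha(m,n) - O(1)$
are necessary, even if the sums are allowed to overlap. We also give a
data structure with $O(m)$ size and preprocessing time and
$O(\alpha(m,n))$ query time. It works in the more general setting where
the array is indexed by the nodes of $d$ trees and a query is a product
of $d$ paths.
\end{abstract}

\section{Introduction}
Suppose that a nature reserve has been divided into small squares and
that, for each square, you have a list of the birds that were seen
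there. Before a trip, you draw a rectangle on the map and ask which
birds were seen inside it. Merging one list per square is slow, and
keeping one list per rectangle takes too much room. This paper
determines how many lists you have to merge if only a given number of
them can be prepared in advance.

Let $(W,\oplus)$ be a commutative semigroup, and let $X$ be a
$d$-dimensional array with $n$ \emph{cells}, each of which holds an
element of $W$. A \emph{box} is a set of cells that is the product of
$d$ non-empty intervals. In a \emph{box-sum query}, we are given a box
$Q$ and have to return $\bigoplus_{x \in Q} X[x]$. This is also known as
the partial-sum problem for arrays.

If $W$ is a group, then we can store all prefix sums and answer a query
by inclusion-exclusion, using $2^d$ of them. In a semigroup, we cannot
subtract. Instead, we choose a family of $m$ sets of cells and store the
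sum over each set. A query is answered by writing its box as a disjoint
union of members of the family. We want the number of members, which we
call the \emph{terms} of the query, to be small.

The one-dimensional case is well understood. Yao~\cite{Yao82} proved
that, for $m \geq 2n$, the optimal number of terms is
$\Theta(\alpha(m,n))$. Alon and Schieber~\cite{AS87} determined the
storage needed for each fixed number of terms. Chazelle~\cite{Cha87}
extended Yao's upper bound from intervals to paths in a tree; see
also~\cite{AS87,Tho97}.

For every constant $d$, Chazelle and Rosenberg~\cite{CR89} obtained
$O(m)$ storage and preprocessing time with $O(\alpha(m,n)^d)$ query
time. Yao's lower bound carries over, but is only
$\Omega(\alpha(m,n))$. We are not aware of any later improvement to
either bound for general semigroups, even for $d=2$. The subsequent
progress that we know of concerns different problems. If $\oplus$ is the
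minimum and the entries may be compared, then Yuan and
Atallah~\cite{YA10}, improving on Amir \emph{et al.}~\cite{AFL07},
achieve linear preprocessing time and constant query time. The
polylogarithmic lower bounds of Chazelle~\cite{Cha90} and
Afshani~\cite{Afs19} hold for scattered point sets, and do not apply to
full arrays.

\subsection{Our Results}
\label{secResults}
We use the version of Ackermann's function that appears
in~\cite{BMS21,CHMZ17}. For integers $x \geq 0$ and $\ell \geq 0$, put
\[ A_0(x) = x+1 \quad \mbox{and} \quad
   A_{\ell+1}(x) = A_{\ell}^{(x+1)}(x+8) ,
\]
where $A_\ell^{(i)}$ denotes the $i$-fold composition of $A_\ell$. For
$m \geq n$, let
$\alpha(m,n) = \min \{ \ell : A_\ell(\lfloor m/n \rfloor) > n \}$, and
write $\alpha(n)$ for $\alpha(n,n)$. The dimension $d \geq 1$ is a
constant, and the constants hidden in our asymptotic notation depend only
on $d$.

Our first result removes the exponent $d$.

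\begin{theorem} \label{thmUpper}
For any $d$-dimensional array with $n$ cells and any integer
$m \geq 2n$, there is a family of at most $m$ boxes such that every box
is the disjoint union of at most
\[ d \, 2^d \, \alpha(m,n) + O(1) \]
members of the family.
\end{theorem}

For example, $2n$ stored sums suffice to answer every rectangle query in
a matrix with $8\alpha(n) + O(1)$ terms. The next theorem shows that the
coefficient $d \, 2^d$ cannot be lowered.

\begin{theorem} \label{thmLower}
Consider a $d$-dimensional array with $n$ cells whose sides all have the
same length. Let $m \geq n$, and let $\mathcal{F}$ be a family of at
most $m$ arbitrary sets of cells. If every box is the union, not
necessarily disjoint, of at most $t$ members of $\mathcal{F}$, then
\[ t \geq d \, 2^d \, \alpha(m,n) - O(1) . \]
\end{theorem}

Thus, for $m \geq 2n$, the optimal number of terms is determined up to
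an additive constant. Since a $d$-dimensional cube has $d \, 2^{d-1}$
edges, a box costs as much as one interval query for each of its edges.

Theorem~\ref{thmLower} implies the same lower bound in Yao's arithmetic
model for every \emph{faithful} semigroup. In that model, stored values
and answers are sums with positive integer multiplicities, and the
formula for a query must be valid for all contents of the array.
Faithfulness means that two sums that are always equal involve the same
cells. Hence, the sets of cells in the terms of a query have the query
box as their union.

Our last result is a data structure. Let $T_1,\ldots,T_d$ be trees, and
let the cells be the tuples $(x_1,\ldots,x_d)$, where $x_j$ is a node of
$T_j$. A box is now a product $P_1 \times \cdots \times P_d$, where
$P_j$ is the node set of a path in $T_j$, given by its end nodes. An
ordinary array is the case in which each tree is a path.

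\begin{theorem} \label{thmDS}
Let $X$ be an array over a commutative semigroup that is indexed by a
product of $d$ trees and has $n$ cells. For any integer $m \geq n$, a
data structure of size $O(m)$ that answers box-sum queries in
$O(\alpha(m,n))$ time can be built in $O(m)$ time.
\end{theorem}

In particular, a batch of $m \geq n$ box sums can be computed in
$O(m \, \alpha(m,n))$ time, including the preprocessing. This matches
the lower bound that Chazelle and Rosenberg~\cite{CR91} proved for
batches of intervals in one dimension.

Our approach resembles the way in which Bacic, Mehrabi, and
Smid~\cite{BMS21} answer beer distance queries in outerplanar graphs
(see Hanaka \emph{et al.}~\cite{HOSS23} for extensions). They regard an
entire table as one element of a semigroup, so that a query becomes a
sum of precomputed tables along a path in a tree. In our problem, the
tables are the $(d-1)$-dimensional slices of $X$, which are added entry
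by entry. If the path-sum structure is used as a black box, then it
returns $O(\alpha(m,n))$ tables, and each of them has to be queried in
$d-1$ dimensions. This gives the old bound $O(\alpha(m,n)^d)$.

We also view a query as a sum of tables along a path, but we let
the coordinate that plays the role of the path change during the query.
Most pieces used by a path-sum structure come from very sparse families.
For such a piece, we can afford a table that answers the remaining $d-1$
coordinates in a single look-up, provided that these coordinates have
already been cut down far enough. This will be the case if we always cut
the coordinate whose next piece comes from the sparsest family. The
numbers of pieces in the different coordinates then add up instead of
being multiplied.

The one-dimensional ingredients are variations on known ideas. Splitting
an interval at a multiple of a large power of two and choosing a sparse
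residue class of levels in a tree are standard. Lemma~\ref{lemPi} is a
reorganization of the recursion in~\cite{Yao82,AS87}, and the nested
choice of scales in Section~\ref{secLower} is modelled on the lower
bounds in those papers. What we add is the interleaving of the
coordinates, together with a lower bound that charges all edges of one
box at the same time.

\subsection{Preliminaries and Organization}
We work on a word RAM with words of $\Omega(\log m)$ bits. An element of
$W$ occupies $O(1)$ space, and $\oplus$ takes $O(1)$ time. Logarithms
are binary, and $[a,b)$ denotes the set of integers $z$ with
$a \leq z < b$.

\begin{observation} \label{obsA}
The following hold for all $\ell \geq 0$ and $x \geq 0$.
\begin{enumerate}
\item $A_\ell$ is strictly increasing, and
      $x < A_\ell(x) < A_{\ell+1}(x)$.
\item $A_2(x) \geq 2^{x+1}(x+8)$.
\item For every polynomial $g$ with non-negative integer coefficients,
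      there is a constant $c$ such that
      $A_\ell(g(x)) \leq A_{\ell+1}(x)$ whenever $\ell \geq c$ and
      $x \geq 1$.
\end{enumerate}
\end{observation}
\begin{proof}
The first claim follows by induction on $\ell$, and the second from
$A_1(x) = 2x+9$. By the second claim, $g(x) \leq A_2(x)$ for all but
finitely many $x$. By the first claim, there is therefore a $c$ such
that $g(x) \leq A_c(x)$ for all $x$. If $\ell \geq c$ and $x \geq 1$,
then $A_\ell(g(x)) \leq A_\ell(A_\ell(x)) \leq A_{\ell+1}(x)$.
\end{proof}

Section~\ref{sectree} collects the tools that concern a single tree. In
Section~\ref{secvertical}, we combine them to prove
Theorem~\ref{thmUpper}, and we prove the matching lower bound of
Theorem~\ref{thmLower}. Section~\ref{secDS} proves Theorem~\ref{thmDS}
for paths that run from a node to one of its ancestors. The upper bounds
rely on Lemma~\ref{lemPi}, which is proved in Section~\ref{secPi}.
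Arbitrary paths are treated in Section~\ref{secextension}.

\section{Query Problems on Trees} \label{sectree}
Throughout this section, $T$ is a rooted tree with $n' \leq n$ nodes.
We write $\level(x)$ for the distance from the node $x$ to the root.
The following lemma is known; see Harel and Tarjan~\cite{HT84} and
Bender and Farach-Colton~\cite{BF04}.

\begin{lemma} \label{lemLCA}
After $O(n')$ preprocessing time, each of the following can be found in
$O(1)$ time: the level of a node, the lowest common ancestor of two
nodes, and the ancestor of a node at a given level.
\end{lemma}

A path in $T$ is \emph{vertical} if one of its end nodes is an ancestor
of the other; a single node is a vertical path. We represent a vertical
path by its lowest node and its \emph{length}, by which we mean its
number of nodes.

\subsection{Aligned Paths}
Let $E = \lfloor \log n \rfloor + 1$, so that $E \leq n < 2^E$. Given an
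integer $\theta$, we define
\[ \delta(x) = \level(x) + \theta \quad \mbox{and} \quad
   V_e = \{ x : 2^e \mbox{ divides } \delta(x)+1 \} ,
   \quad 0 \leq e \leq E .
\]

\begin{lemma} \label{lemshift}
In $O(n'+E)$ time, we can find an integer $\theta$ with
$1 \leq \theta \leq 2^E$ such that $|V_e| \leq n'/2^e$ for all
$0 \leq e \leq E$.
\end{lemma}
\begin{proof}
The set $V_e$ depends only on $\theta \bmod 2^e$, and $V_0$ contains all
nodes. Once $\theta \bmod 2^e$ is fixed, there are two choices for
$\theta \bmod 2^{e+1}$, and the two corresponding candidates for
$V_{e+1}$ partition $V_e$. We take the smaller one. This step takes
$O(1+|V_e|)$ time.
\end{proof}

We fix this value of $\theta$. The values of $\delta$ on a vertical path
form an interval $[a,b)$, which we call the \emph{span} of the path. For
$0 \leq e < f \leq E$, a vertical path with span $[a,b)$ has
\begin{enumerate}
\item \emph{type} $(e,f,\up)$, if $2^e$ divides $a$, $2^f$ divides $b$,
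      and $b-a < 2^f$,
\item \emph{type} $(e,f,\down)$, if $2^f$ divides $a$, $2^e$ divides
      $b$, and $b-a < 2^f$.
\end{enumerate}
A path may have several types, or none. The next lemma states that the
number of paths of a given type is controlled by $e$ alone, however
large $f$ is.

\begin{lemma} \label{lemcount}
For each type $(e,f,\sigma)$, where $\sigma \in \{\up,\down\}$, the
paths of this type can be given distinct addresses in a range of at most
$n'/2^e$ consecutive integers. After $O(n'+E)$ preprocessing time, we can
convert a path to its address, and an address to its path (if there is
one), in $O(1)$ time.
\end{lemma}
\begin{proof}
We number the nodes, starting at $0$, so that each of the nested sets
$V_e$ is an initial segment. Let $\num(x)$ be the number of $x$.
Consider a path with span $[a,b)$ and lowest node $x$. Note that
$b = \delta(x)+1$.

If the type is $(e,f,\down)$, then $x \in V_e$, and $a$ is the largest
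multiple of $2^f$ that is less than $b$. Thus, $x$ determines the path.
We use the address $\num(x)$, which lies in $[0,|V_e|)$.

If the type is $(e,f,\up)$, then $x \in V_f$, and $(b-a)/2^e$ is a
positive integer less than $2^{f-e}$. We use the address
$2^{f-e} \num(x) + (b-a)/2^e$, which lies in $[0,2^{f-e}|V_f|)$.

By Lemma~\ref{lemshift}, both ranges have size at most $n'/2^e$.
\end{proof}

\begin{lemma} \label{lemsplit}
After $O(n)$ preprocessing time, each of the following decompositions
can be computed in $O(1)$ time.
\begin{enumerate}
\item Any vertical path is the disjoint union of a path of type
      $(0,f,\up)$ and a path of type $(0,f,\down)$, for some
      $1 \leq f \leq E$.
\item For $0 < e < f$, any path of type $(0,f,\sigma)$ is the disjoint
      union of a path of type $(e,f,\sigma)$ and a path of type
      $(0,e,\sigma)$.
\end{enumerate}
In both decompositions, one of the two paths may be absent.
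\end{lemma}
\begin{proof}
Let $[a,b)$ be the span of the given path.

For the first claim, let $f \leq E$ be the largest integer for which
some multiple $\mu$ of $2^f$ satisfies $a \leq \mu \leq b$. Since $a<b$,
we have $f \geq 1$. If $f=E$, then $b-a \leq n < 2^f$. If $f<E$, then
$\mu$ is an odd multiple of $2^f$. In this case, $\mu - 2^f$ and
$\mu + 2^f$ are multiples of $2^{f+1}$, so that $\mu - 2^f < a$ and
$\mu + 2^f > b$. In both cases, the subpaths with spans $[a,\mu)$ and
$[\mu,b)$ have fewer than $2^f$ nodes. Each of them is empty or has the
required type.

For the second claim, assume first that $\sigma = \up$. Let $a'$ be the
smallest multiple of $2^e$ with $a' \geq a$. Since $2^e$ divides $b$, we
have $a' \leq b$. The subpath with span $[a',b)$ is empty or has type
$(e,f,\up)$, and the one with span $[a,a')$ is empty or has type
$(0,e,\up)$. If $\sigma = \down$, we cut in the same way at the largest
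multiple of $2^e$ that is at most $b$.

The value $f$ in the first claim is the minimum of $E$ and the position
of the most significant bit in which $a-1$ and $b$ differ. Both numbers
lie in $[0,2^{E+1})$, so a table of size $O(n)$ gives this position. The
lowest nodes of the subpaths are found using Lemma~\ref{lemLCA}.
\end{proof}

\subsection{Choosing the Alignments}
A query will apply the second claim of Lemma~\ref{lemsplit} repeatedly,
each time with $e = \pi(f)$ for a fixed function $\pi$. We need $\pi$ to
reach a small value after few steps. We also need that only a few
exponents $f$ have a small value $\pi(f)$. The following lemma achieves
both; it is proved in Section~\ref{secPi}.

\begin{lemma} \label{lemPi}
Let $m \geq 2n$, let
$\rho = \lfloor (\lfloor m/n \rfloor - 1)^{1/d} \rfloor$, and let
$\kappa \geq 1$ be an integer. In $O(m)$ time, we can compute an integer
$h \leq \alpha(m,n) + O(1)$ and integers $\pi(1),\ldots,\pi(E)$ with
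the following properties.
\begin{enumerate}
\item If $f \leq \kappa$, then $\pi(f) = 0$. If $f > \kappa$, then
      $\kappa \leq \pi(f) < f$.
\item Starting at any $f > \kappa$, we reach $\kappa$ after at most $h$
      applications of $\pi$.
\item For every $e \geq \kappa$, at most $\rho (e+1)(e+9)$ values $f$
      satisfy $\pi(f) \leq e$.
\end{enumerate}
\end{lemma}

\section{Box Sums over Vertical Paths} \label{secvertical}
Let $T_1,\ldots,T_d$ be rooted trees, let $n_j$ be the number of nodes
of $T_j$, and let $n = n_1 \cdots n_d$. We apply the definitions of
Section~\ref{sectree} to each tree separately, with the same value of
$E$. A box is \emph{vertical} if all its $d$ paths are vertical. In an
ordinary array, we root each tree at one of its ends, and then every box
is vertical.

Let $m \geq 2n$. Let $\kappa$ be the smallest positive integer such that
\begin{equation} \label{eqkappa}
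  d \, 2^d \sum_{e \geq \kappa} \frac{\left( (e+1)(e+9) \right)^d}{2^e}
  \leq 1 .
\end{equation}
Since the series converges, $\kappa$ exists, and it depends only on $d$.
Let $\rho$, $h$, and $\pi$ be as in Lemma~\ref{lemPi}.

A \emph{signature} is a tuple
$(i;f_1,\ldots,f_d;\sigma_1,\ldots,\sigma_d)$, with $1 \leq i \leq d$,
$1 \leq f_j \leq E$, and $\sigma_j \in \{\up,\down\}$, such that
\[ \pi(f_i) \geq \kappa \quad \mbox{and} \quad
   \pi(f_j) \leq \pi(f_i) \mbox{ for all } j .
\]
We call $\pi(f_i)$ the \emph{order} of the signature. A \emph{slab} of
this signature is a box $P_1 \times \cdots \times P_d$ in which
\begin{enumerate}
\item $P_i$ has type $(\pi(f_i),f_i,\sigma_i)$, and
\item for each $j \neq i$, $P_j$ has type $(0,f_j,\sigma_j)$.
\end{enumerate}
Our family consists of the $n$ single cells and all slabs of all
signatures.

\begin{lemma} \label{lemsize}
A signature of order $e$ has at most $n/2^e$ slabs. The sum of these
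bounds over all signatures is at most $\rho^d n$, which is at most
$m-n$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemcount}, there are at most $n_i/2^e$ choices for $P_i$,
and at most $n_j$ choices for each other path $P_j$. This proves the
first claim.

In a signature of order $e$, all $d$ values $f_j$ satisfy
$\pi(f_j) \leq e$. By Lemma~\ref{lemPi}, the number of such signatures
is at most $d \, 2^d \left( \rho (e+1)(e+9) \right)^d$. We multiply this
by $n/2^e$ and sum over all $e \geq \kappa$. By~(\ref{eqkappa}), the
result is at most $\rho^d n$. Finally,
$\rho^d \leq \lfloor m/n \rfloor - 1$.
\end{proof}

\begin{lemma} \label{lemquery}
Every vertical box is the disjoint union of at most $d \, 2^d h$ slabs
and at most $2^{d+\kappa d}$ single cells. After $O(m)$ preprocessing
time, these cells and slabs, together with a signature for each slab,
can be found in $O(h+1)$ time.
\end{lemma}
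\begin{proof}
We apply the first claim of Lemma~\ref{lemsplit} in every coordinate.
This partitions the given box into at most $2^d$ boxes
$P_1 \times \cdots \times P_d$ with the following property:
\begin{quote}
($*$) For each $j$, the path $P_j$ has type $(0,f_j,\sigma_j)$, where
$1 \leq f_j \leq E$.
\end{quote}
For each of these boxes, we repeat the following steps until they tell
us to stop.
\begin{enumerate}
\item If $f_j \leq \kappa$ for all $j$, then output the cells of
      $P_1 \times \cdots \times P_d$ one by one, and stop.
\item Choose an index $i$ for which $\pi(f_i)$ is largest, and let
      $e = \pi(f_i)$.
\item Using the second claim of Lemma~\ref{lemsplit}, split $P_i$ into a
      path $P'$ of type $(e,f_i,\sigma_i)$ and a path $P''$ of type
      $(0,e,\sigma_i)$.
\item If $P'$ is present, then output the box
      $P_1 \times \cdots \times P_{i-1} \times P' \times P_{i+1}
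      \times \cdots \times P_d$.
\item If $P''$ is absent, then stop. Otherwise, replace $P_i$ by $P''$
      and $f_i$ by $e$.
\end{enumerate}
If step~2 is reached, then some $f_j$ exceeds $\kappa$. By
Lemma~\ref{lemPi}, we then have $1 \leq \kappa \leq e < f_i$. Hence,
step~3 is well defined, and step~5 preserves~($*$). By the choice of
$i$, the tuple $(i;f_1,\ldots,f_d;\sigma_1,\ldots,\sigma_d)$ is a
signature, and the box in step~4 is one of its slabs. This slab and the
new current box partition the old current box. Therefore, the output is
a partition of the box we started with.

Every execution of step~3 uses an exponent $f_i > \kappa$, after which
we stop or replace $f_i$ by $\pi(f_i)$. By Lemma~\ref{lemPi}, this
happens at most $h$ times for each coordinate. Thus, we output at most
$dh$ slabs. In step~1, each path has fewer than $2^\kappa$ nodes, so we
output at most $2^{\kappa d}$ cells. Each iteration takes $O(1)$ time.
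\end{proof}

For $d=2$, the algorithm cuts a rectangle into four parts. It then
removes horizontal and vertical strips from each part, so that what
remains shrinks towards a corner of the rectangle. Each strip is a single
term.

By Lemma~\ref{lemsize}, our family has at most $m$ members. By
Lemma~\ref{lemquery}, every box of an ordinary array needs at most
$d \, 2^d \, \alpha(m,n) + O(1)$ of them. This proves
Theorem~\ref{thmUpper}.

\begin{remark}
\emph{Fix $\varepsilon > 0$. If we take $m=2n$ and replace the
right-hand side of~(\ref{eqkappa}) by $\varepsilon$, then $\rho=1$ and
the family has at most $(1+\varepsilon)n$ members. The number of terms
is still at most $d \, 2^d \, \alpha(n) + O(1)$, where the additive
constant now also depends on $\varepsilon$.}
\end{remark}

\subsection{The Bound in Theorem~\ref{thmUpper} is Optimal}
\label{secLower}
We now prove Theorem~\ref{thmLower}. Let the array have side length $N$,
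so that $n = N^d$, and let $\mathcal{F}$ and $t$ be as in that theorem.
We will find a cube $Q$, and many cells on its edges, such that no
member of $\mathcal{F}$ inside $Q$ contains two of these cells.

If a set is contained in a box, then so is its bounding box. Thus, we
may replace each non-empty member of $\mathcal{F}$ by its bounding box,
and assume that $\mathcal{F}$ consists of boxes. For a box $B$, let
$\size(B)$ be the number of cells along its longest side, and call
$\size(B)^{2d}$ the \emph{weight} of $B$.

Let $r = \lfloor m/n \rfloor$, so that $m < 2rn$. We define
\[ k = \alpha(m,n) - 5 \quad \mbox{and} \quad
   x_0 = \left( 8 \cdot 24^d \, r \right)^2 .
\]
The theorem is trivial if $\alpha(m,n)$ is bounded by a constant. Hence,
we may assume that $k \geq 1$ and that $k$ is large enough for the third
claim of Observation~\ref{obsA} to give
$A_{k+3}(x_0) \leq A_{k+4}(r)$. Since $k+4 < \alpha(m,n)$, we obtain
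\begin{equation} \label{eqtop}
  A_{k+3}(x_0) \leq n .
\end{equation}
By the second claim of Observation~\ref{obsA}, we also have
\begin{equation} \label{eqgrow}
  A_2(x) > 12^{2d} x \quad \mbox{for all } x \geq x_0 .
\end{equation}

\begin{lemma} \label{lemwindows}
There are integers $x_1,\ldots,x_{k+1}$ such that the intervals
$I_j = [x_j,A_{k+3-j}(x_j))$ satisfy the following, for all
$0 \leq j \leq k$.
\begin{enumerate}
\item $I_{j+1} \subseteq I_j$ and $x_{j+1} > 12^{2d} x_j$.
\item At most $m/x_j$ boxes of $\mathcal{F}$ have their weight in
      $I_{j+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that $x_j$ has been chosen. Let $\ell = k+2-j$, which is at least
$2$, and let $y_i = A_\ell^{(i)}(x_j+8)$. Then
$y_{x_j+1} = A_{\ell+1}(x_j)$. It follows that the $x_j$ intervals
\[ [y_i,y_{i+1}) = [y_i,A_\ell(y_i)) , \quad 1 \leq i \leq x_j , \]
are pairwise disjoint and contained in $I_j$. One of them contains the
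weights of at most $m/x_j$ boxes of $\mathcal{F}$. We let $x_{j+1}$ be
its left endpoint. Since $x_{j+1} \geq y_1 \geq A_2(x_j)$, the
inequality in the first claim follows from~(\ref{eqgrow}).
\end{proof}

For $0 \leq j \leq k+1$, let $D_j = \lceil x_j^{1/(2d)} \rceil$. We have
$D_j \leq 2 x_j^{1/(2d)}$, and Lemma~\ref{lemwindows} implies that
$D_{j+1} \geq 2 D_j$ for $j \leq k$. Let $L = 6 D_{k+1}$.
By~(\ref{eqgrow}),
\[ x_{k+1} \leq L^{2d} \leq 12^{2d} x_{k+1} < A_2(x_{k+1}) . \]
Thus, $L^{2d}$ belongs to $I_{k+1}$ and, hence, to every $I_j$. In
particular, (\ref{eqtop}) gives $L^{2d} < N^d$. This implies that
$L^2 < N$ and, therefore, $L \leq N/2$.

Below, distances between cells are measured in the maximum norm.

\begin{lemma} \label{lemcube}
The array contains a cube $Q$ of side length $L$ with the following
property. Let $0 \leq j \leq k$, and let $B \subseteq Q$ be a member of
$\mathcal{F}$ that contains a cell within distance $2D_j$ of a corner of
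$Q$. Then $\size(B) < D_{j+1}$.
\end{lemma}
\begin{proof}
Call a cube $Q$ of side length $L$ \emph{$j$-bad} if there is a member
$B \subseteq Q$ of $\mathcal{F}$ that contains a cell within distance
$2D_j$ of a corner of $Q$, and whose weight is in $I_{j+1}$.

We count the $j$-bad cubes. There are at most $m/x_j$ choices for $B$,
and $2^d$ choices for which corner of the cube is involved. In every
coordinate, the corresponding corner of $B$ lies between this corner of
$Q$ and the cell in question. Once $B$ and the corner are chosen, the
number of possible positions of $Q$ is therefore at most
\[ (2D_j+1)^d \leq (3D_j)^d \leq 6^d \sqrt{x_j} . \]
Using $m < 2rn$ and $\sqrt{x_j} \geq 2^j \sqrt{x_0}$, we find that the
number of $j$-bad cubes is at most
\[ \frac{12^d \, m}{\sqrt{x_j}} \leq
   \frac{12^d \cdot 2rn}{2^j \cdot 8 \cdot 24^d \, r} =
   \frac{n}{2^{d+j+2}} .
\]
The sum over all $j$ is at most $n/2^{d+1}$. The array contains
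$(N-L+1)^d \geq n/2^d$ cubes of side length $L$. Thus, some cube $Q$ is
not $j$-bad for any $j$.

Let $j$ and $B$ be as in the lemma. The weight of $B$ is not in
$I_{j+1}$. It is at most $L^{2d}$, which is in $I_{j+1}$. Hence, the
weight is less than $x_{j+1}$, and $\size(B) < D_{j+1}$.
\end{proof}

Fix this cube $Q$. For each corner $v$ of $Q$, each $1 \leq i \leq d$,
and each $1 \leq j \leq k$, let $z(v,i,j)$ be the cell at distance
$2D_j$ from $v$ on the edge of $Q$ that leaves $v$ in the $i$-th
coordinate direction.

\begin{lemma} \label{lemtest}
If $(v,i,j) \neq (v',i',j')$, then no member $B \subseteq Q$ of
$\mathcal{F}$ contains both $z(v,i,j)$ and $z(v',i',j')$.
\end{lemma}
\begin{proof}
Assume that $B$ contains both cells and that $j \leq j'$. By
Lemma~\ref{lemcube}, we have $\size(B) < D_{j+1}$. There are three
cases.
\begin{enumerate}
\item Assume that $v \neq v'$. In a coordinate in which $v$ and $v'$
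      differ, the two cells differ by at least
      $L - 1 - 4D_k \geq 4 D_{k+1} - 1 \geq D_{j+1}$. This contradicts
      the bound on $\size(B)$.
\item Assume that $v = v'$ and $i = i'$. Then $j < j'$, and the distance
      between the two cells is at least
      $2D_{j+1} - 2D_j \geq D_{j+1}$. Again, this is a contradiction.
\item Assume that $v = v'$ and $i \neq i'$. In each coordinate, $v$
      agrees with at least one of the two cells. Since $B$ is a box, it
      contains $v$. Lemma~\ref{lemcube}, applied with index $0$, gives
      $\size(B) < D_1$. However, $B$ also contains $z(v,i,j)$, whose
      distance to $v$ is $2D_j \geq 2D_1$.
\end{enumerate}
\end{proof}

The cube $Q$ is the union of at most $t$ members of $\mathcal{F}$, all
of which are contained in $Q$. There are $d \, 2^d k$ triples $(v,i,j)$,
and by Lemma~\ref{lemtest}, their cells are covered by different
members. We conclude that
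\[ t \geq d \, 2^d \left( \alpha(m,n) - 5 \right) , \]
which completes the proof of Theorem~\ref{thmLower}.

\section{Computing and Accessing the Stored Sums} \label{secDS}
We keep the notation from the beginning of Section~\ref{secvertical}.
For each signature, we allocate a $d$-dimensional table. In each
coordinate, it is indexed by the addresses that Lemma~\ref{lemcount}
assigns to the paths of the relevant type. The entry of a slab holds the
sum of $X$ over that slab; entries that do not correspond to a slab are
not used.

A signature of order $e$ has a table with at most $n/2^e$ entries. By
Lemma~\ref{lemsize}, all tables together have at most $m$ entries. A
directory of size $O(E^d) = O(n)$ stores, for each signature, the
location and the side lengths of its table. Given a slab and its
signature, we can thus retrieve its sum in $O(1)$ time.

\begin{lemma} \label{lemfill}
All tables can be filled in $O(m)$ total time.
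\end{lemma}
\begin{proof}
An \emph{$e$-block} of a tree is a vertical path of length $2^e$ whose
lowest node is in $V_e$. A $0$-block is a single node, and every
$(e+1)$-block is the disjoint union of two $e$-blocks.

For $1 \leq i \leq d$ and $0 \leq e \leq E$, let $X_{i,e}$ be the table
of sums over the boxes that consist of an $e$-block in coordinate $i$
and of a single node in every other coordinate. By
Lemma~\ref{lemshift}, this table has at most $n/2^e$ entries. We have
$X_{i,0} = X$, and each entry of $X_{i,e+1}$ is the sum of two entries
of $X_{i,e}$. Hence, all these tables are obtained in $O(n)$ time.

Next, consider a path of type $(e,f,\sigma)$ with span $[a,b)$. It is an
$e$-block, or it is the disjoint union of an $e$-block and a shorter
path of the same type. Indeed, we can split off the span $[a,a+2^e)$ if
$\sigma = \up$, and the span $[b-2^e,b)$ if $\sigma = \down$.

Assume that we have a table of box sums in which one coordinate is
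indexed by $e$-blocks. We can convert it to the table in which this
coordinate is indexed by the paths of type $(e,f,\sigma)$. Each new entry
is an old entry, or the sum of an old entry and the new entry of a
shorter path. Using memoized recursion, the conversion takes $O(1)$ time
per entry of the new table.

Now consider a signature $(i;f_1,\ldots,f_d;\sigma_1,\ldots,\sigma_d)$
of order $e$. We start with $X_{i,e}$, and convert coordinate $i$ to the
type $(e,f_i,\sigma_i)$. Then, one at a time, we convert each other
coordinate $j$ from $0$-blocks to the type $(0,f_j,\sigma_j)$. The
result is the table of the signature. By Lemma~\ref{lemcount}, each of
the $d$ tables produced on the way has at most $n/2^e$ entries. Thus, we
spend $O(1 + n/2^e)$ time on this signature. By Lemma~\ref{lemsize}, the
total time is $O(E^d + m) = O(m)$.
\end{proof}

To answer a query with a vertical box, we compute the partition of
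Lemma~\ref{lemquery}, look up the sum of each part, and add these sums.
Since $\oplus$ is commutative, their order does not matter. The query
takes $O(h+1) = O(\alpha(m,n))$ time. (As usual, this notation stands
for $O(1)$ if $\alpha(m,n) = 0$.) This proves Theorem~\ref{thmDS} for
vertical boxes and $m \geq 2n$.

\section{Proof of Lemma~\ref{lemPi}} \label{secPi}
The function $\pi$ will be the parent function of a shallow tree whose
nodes are integers.

\begin{lemma} \label{lemacktree}
For all integers $\ell \geq 0$ and $y \geq 0$, there is a tree
$\Gamma(\ell,y)$ with node set $[y,A_\ell(y))$ and root $y$, such that
\begin{enumerate}
\item its height is at most $\ell$,
\item a pre-order traversal visits its nodes in increasing order, and
\item each node $z$ has at most $z+8$ children.
\end{enumerate}
\end{lemma}
\begin{proof}
The tree $\Gamma(0,y)$ is the single node $y$. To construct
$\Gamma(\ell+1,y)$, let $y_i = A_\ell^{(i)}(y+8)$ for
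$0 \leq i \leq y+1$, where $y_0 = y+8$. We attach to the root $y$ the
seven leaves $y+1,\ldots,y+7$, followed by the trees
$\Gamma(\ell,y_0),\ldots,\Gamma(\ell,y_y)$. The node set of
$\Gamma(\ell,y_i)$ is $[y_i,y_{i+1})$, and
$y_{y+1} = A_{\ell+1}(y)$. The root has $7 + (y+1)$ children. The three
claims now follow by induction.
\end{proof}

Let $r = \lfloor m/n \rfloor \geq 2$. By the definition of $\rho$, we
have $\rho \geq 1$ and $r \leq (\rho+1)^d$. Let $h$ be the smallest
integer such that $A_h(\rho) > \rho + E$.

We first bound $h$. Let $c$ be the constant that
Observation~\ref{obsA} gives for the polynomial $g(x) = (x+1)^d + x$,
and let $\ell = \max(\alpha(m,n),c)$. Since $A_\ell$ is strictly
increasing and has integer values,
\[ A_{\ell+1}(\rho) \geq A_\ell(g(\rho)) \geq A_\ell(r+\rho)
   \geq A_\ell(r) + \rho > n + \rho \geq E + \rho .
\]
Thus, $h \leq \ell+1 \leq \alpha(m,n) + O(1)$.

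The tree $\Gamma(h,\rho)$ contains the nodes $\rho,\ldots,\rho+E$. We
rename each node $z$ to $z - \rho + \kappa$, so that the root becomes
$\kappa$. For $\kappa < f \leq E$, we let $\pi(f)$ be the parent of $f$
in the renamed tree. For $1 \leq f \leq \min(\kappa,E)$, we let
$\pi(f) = 0$. The first two properties in Lemma~\ref{lemPi} follow from
Lemma~\ref{lemacktree}.

After the renaming, a node $e'$ has at most $e' + \rho + 8$ children.
Hence, for $e \geq \kappa$, the number of values $f$ with
$\pi(f) \leq e$ is at most
\[ \kappa + (e-\kappa+1)(e+\rho+8) \leq (e+1)(e+\rho+8)
   \leq \rho (e+1)(e+9) .
\]
This is the third property.

It remains to bound the running time. In $\Gamma(\ell,\rho)$, the
children of a node are determined by its pre-order number and by the
first parameter of the subtree that it roots. Therefore, the first $E+1$
nodes and their parents can be generated in $O(E)$ time, without
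evaluating Ackermann's function. We do this for $\ell = 0,1,2,\ldots$
until the tree has at least $E+1$ nodes, which happens for $\ell = h$.
Since $A_\ell(\rho) > \rho + \ell$, we have $h \leq E$. The total time,
including the computation of $\rho$, is $O(\rho + E^2) = O(m)$. This
completes the proof of Lemma~\ref{lemPi}.

\section{Extension to Arbitrary Paths} \label{secextension}
Let $T_1,\ldots,T_d$ be arbitrary trees, and let $m \geq n$. If
$m < 2n$, we replace $m$ by $2n$, which does not increase
$\alpha(m,n)$. We root each tree at an arbitrary node and build the data
structure of Section~\ref{secDS}.

Consider a query in which the path in $T_j$ has end nodes $u_j$ and
$v_j$. Let $w_j$ be their lowest common ancestor. The path is the
disjoint union of
\begin{enumerate}
\item the vertical path with lowest node $u_j$ and length
      $\level(u_j) - \level(w_j) + 1$, and
\item if $v_j \neq w_j$, the vertical path with lowest node $v_j$ and
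      length $\level(v_j) - \level(w_j)$.
\end{enumerate}
By Lemma~\ref{lemLCA}, these paths are found in $O(1)$ time. The query
box is thus the disjoint union of at most $2^d$ vertical boxes. We
obtain the sum over each of them in $O(\alpha(m,n))$ time, and add the
results. This completes the proof of Theorem~\ref{thmDS}.

\end{document}
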